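# Cherry picking in any number of forests, and the hybrid number of two trees in time O\*(1.2721^d)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Linz and Moulton characterized the unrooted hybrid number of two binary forests by cherry picking sequences. We extend the characterization to any number of forests, which need not be binary or share a leaf set. For two forests, two weighted rules replace their six. We also show that an optimal sequence for two binary trees with hybrid number (TBR distance) d can be found in time O\*(1.2721^d). The best previous bound for computing d was O\*(2.846^d). The same algorithm computes the rooted SPR distance, where the best previous base was 1.618… + ε.

## 1. Introduction

### 1.1 Setting

A *forest* is a finite acyclic graph whose vertices of degree at most 1 (*leaves*) carry distinct labels, and whose other (*internal*) vertices are unlabelled and have degree at least 3. It is *binary* if all internal vertices have degree 3. A *tree* is a connected forest. After any operation on a forest, we delete unlabelled vertices of degree at most 1 and suppress vertices of degree 2.

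A *cherry* is a pair of leaves that are adjacent or have a common neighbour. A *refinement* of F is a binary forest from which F can be obtained by contracting edges between internal vertices.

A *network on X* is a simple connected graph whose leaves are labelled bijectively by X and whose other vertices have degree 3. A graph *displays* F if it contains a subdivision of a refinement of F with the same labels. Such a subgraph is an *image* of F.

Let P be a finite collection of forests with labels in X. Its *hybrid number* h(P) is the minimum of |E| − |V| + 1 over all networks on X that display every member of P.

Throughout, φ = (1+√5)/2, and O\* hides factors polynomial in the input size.

### 1.2 Previous results

Huber, Linz and Moulton [5, Theorem 4.1] proved that, for two binary forests on X, h is the minimum weight of a cherry picking sequence. Their sequences use two reductions of weight 0 and six of weight 1. They asked about:

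- arbitrary collections of not necessarily binary forests;
- a simpler list of reductions;
- faster algorithms for the tree bisection and reconnection (TBR) distance.

For *rooted* trees, Linz and Semple [7] had characterized the hybridization number of arbitrary collections using auxiliary leaves. I know of no unrooted counterpart.

For two binary trees, h equals the TBR distance d [6]. The successive bounds for computing it are O\*(4^d) [4, 11], O\*(3^d) [3], and O\*(2.846^d) by Mestel, Chaplick, Kelk and Meuwese [8].

For the rooted subtree prune and regraft (rSPR) distance, Shi, Peng, Zeng, Liu, Feng and Wang [10] recently obtained O\*((φ+ε)^d) for every ε > 0. This improved the bound O\*(2.3391^d) of [8].

### 1.3 New results

An isolated leaf of a forest places no constraint on a network. Here and in Section 2 we therefore discard isolated leaves as soon as they appear. Let L(P) be the set of labels that occur in P. We define three moves.

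**Drop (weight 0).** Delete a label that occurs in only one forest.

**Pick (weight 0).** Choose distinct x, y ∈ L(P) that form a cherry in every forest containing both. Delete x from those forests. Rename x as y in the forests that contain x but not y.

**Fork (weight 1).** Choose a cherry {x,y} of one forest and a new label x′. That forest is unchanged. Each other forest F is, independently, left unchanged or changed in one of the following ways.

- **(F1)** If x occurs in F, rename it x′.
- **(F2)** If x has an internal neighbour v in F, choose a nonempty proper subset of the edges at v other than vx. Move these edges from v to a new vertex v′, and attach x′ to v′.
- **(F3)** If x does not occur in F, take a refinement of F and replace one of its edges uv by pendant edges ux and vx′.

A *cherry picking sequence* for P is a sequence of moves that makes every forest empty. Its *weight* is the sum of the weights of its moves.

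For two forests we also use a move that needs no new label.

**Cut (weight 1).** Choose a cherry {x,y} of one forest, and do one of the following.

- **(i)** Delete x from both forests.
- **(ii)** Suppose that the other forest has an x–y path and that the neighbour v of x there is internal. Move a nonempty set of edges at v, none of them on this path, to a new vertex.

**Theorem A.**

(a) *For every finite collection P of forests, h(P) is the minimum weight of a cherry picking sequence for P.*

(b) *For two forests, binary or not, the same holds for sequences consisting only of Drops, Picks of common cherries, and Cuts.*

For two binary forests, Drop and Pick are the rules (C3) and (C1) of [5]. The two Cuts correspond to (C2)(b)(i) and (C2)(b)(ii), with their side conditions relaxed. No other case of (C2) is needed.

As an example with three trees, take the caterpillars (1,2,3,4,5), (2,3,4,5,1) and (3,4,5,1,2). Fork at x = 1 in the cherry {1,2} of the first tree. Apply (F1) to the second tree, and use (F2) to split the third into (1,2) and (3,4,5,1′). Picking (1,2), (2,3), (3,4), (4,5) and (5,1′) then empties all three forests. The trees are distinct, so h = 1.

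**Theorem B.** *Let d be the TBR distance of two unrooted binary trees, or the rSPR distance of two rooted binary trees. After polynomial-time preprocessing, d can be computed*

(a) *in time* $\varphi^{d/2}\,2^{O(d^{5/6})}=O(1.2721^d)$;

(b) *in polynomial space and time* $\varphi^{2d/3}\,2^{O(d^{5/6}\log d)}=O(1.3783^d)$.

*In the unrooted case, an optimal network and a minimum-weight cherry picking sequence can be found within the same bounds, up to a polynomial factor.*

Both parts improve on [8] for unrooted trees and on [10] for rooted trees. Part (a) halves the exponent of [10].

**Sources of ideas.** The new labels in Fork play a role like that of the auxiliary leaves of [7]. For binary trees, Cut is essentially the four-way branching of [11]. Two-colour separation is used in [8]. Marker leaves, balanced decomposition and the golden ratio appear in [10]. Lemma 4 uses the invariant-polytope method of Rote [9].

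The new step in Theorem B is to break both trees into many small pieces and to process the pieces in an order in which only about half of the cuts have to be remembered at any time.

## 2. Proof of Theorem A

A *host* for P is a finite multigraph of maximum degree at most 3 that displays every member of P, with distinct labels on some of its vertices of degree at most 1. A host need not be connected. We may erase labels outside L(P), or add isolated labelled vertices, at will.

Write c(H) for the number of components of H, and let β(H) = |E| − |V| + c(H).

**Lemma 1.** *h(P) is the minimum of β(H) over all hosts H for P. In particular, it does not depend on the nonempty set X ⊇ L(P).*

*Proof.* Every network displaying P is a host.

Conversely, take a host whose label set is X. Join its components by new bridges, subdividing an edge to make an endpoint in each component that has an edge. Then repeatedly perform the first available operation from this list:

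1. Delete an unlabelled vertex of degree at most 1.
2. Delete a loop.
3. Delete one of two parallel edges.
4. Suppress a vertex of degree 2.

An image uses no loop. It uses at most one of two parallel edges and can be rerouted through the other. So each operation leaves a connected host and does not increase β. The process ends in a network on X. ∎

**Lemma 2.** *If a move of weight w turns P into P′, then h(P) ≤ h(P′) + w.*

*Proof.* Take a host for P′ with label set L(P′). We add missing labels as isolated vertices when they are needed.

*Drop of x from F.* Let v be the neighbour of x in F. There are three cases.

- If v has degree 3, attach x by subdividing an edge on the image of the edge created by suppressing v.
- If v has larger degree, attach x by subdividing an image edge next to a branch vertex that represents v.
- If v is a leaf, attach x to the pendant edge of v, or to v itself if v is isolated in the host.

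In each case we obtain a host for P with the same β.

*Pick.* Erase the label y and attach two new leaves, x and y, to its vertex. This gives a host for P with the same β.

*Fork.* Erase the labels x and x′, join their two vertices to a new vertex u, and attach a new leaf x to u. This increases β by at most 1. We extend the images as follows.

- For an unchanged forest containing x, or in case (F1), extend the image to the new leaf x.
- In case (F2), add all three edges at u. The result is an image of F, since contracting the path v, u, v′ undoes the split.
- In case (F3), add the two edges at u other than ux. This restores the edge that was replaced.

*Cut.* A Cut is a Fork of type (F1) or (F2) followed by Drops. The only exception is Cut (i) when x occurs in just one forest, and this is a Drop. ∎

Empty forests have hybrid number 0. By Lemma 2, every sequence in part (a) or (b) therefore has weight at least h(P).

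### The converse for part (a)

Suppose L(P) is nonempty. We find either a Drop or Pick that does not increase h, or a Fork that decreases h. Drops and Picks decrease |L(P)|, and a Fork increases it by at most 1. Induction on 2h(P) + |L(P)| then gives a sequence of weight at most h(P).

A Drop never increases h, so assume that none is available. Fix an optimal network N on L(P) and an image of each forest. Since forests have no isolated leaves, an image uses the pendant edge of a label exactly when its forest contains that label.

**Case 1: N has a cherry {x,y}.** This pair is a cherry of every forest that contains both labels, so it can be picked. If N is a single edge, all forests become empty. Otherwise, delete x and y from N and label their common neighbour y. This is a host for the new collection with the same β.

**Case 2: N has no cherry.**

*Step 1: find an outermost cyclic part.* Every bridge of N has labels on both sides. Indeed, a side without labels would contain a cycle and meet no image, so deleting it would lower β.

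Contracting the 2-edge-connected components of N therefore gives a tree whose leaves are exactly the labels. Root this tree at a leaf, and let B be a non-leaf node farthest from the root. Apart from one bridge e towards the root, all edges leaving B end in leaves. Call this set of leaves L_B.

Since N has no cherry, B is not a single vertex. So every edge of B lies on a cycle, and the leaves in L_B have distinct neighbours.

*Step 2: find a cherry of a forest.* Some forest F contains two labels of L_B. If not, every image would meet B ∪ L_B either in nothing or in one path from a leaf to e. We could then replace B by a subcubic tree joining L_B to e, which would lower β.

The refinement of F given by its image has a cherry {x,y} ⊆ L_B. To see this, suppose first that some component of the image lies inside B ∪ L_B. Then any cherry of that component will do. Otherwise, the labels of F in L_B form a pendant subtree behind e with at least two leaves, and this subtree contains a cherry. In either case {x,y} is also a cherry of F.

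*Step 3: fork.* Let γ be the x–y path in the image of F. At most one vertex of γ has degree 3 in that image, and x and y have distinct neighbours in N. So we may assume that the neighbour u of x has degree 2 in the image. Name the edges at u as ux, ua and ub, where ua lies on γ.

Delete x and u from N, attach a new leaf x to a, and attach a new leaf x′ to b. The edges ua and ub lay on a cycle, so β drops by 1. The effect on each image is as follows.

| Edges at u used by the image | Effect on the forest |
|---|---|
| none, or ux and ua | unchanged |
| ux and ub | (F1) |
| all three | (F2) |
| ua and ub | (F3) |

In the third row, let v be the neighbour of x in the forest. The edges ua and ub divide the branches at v other than x into two nonempty sets, and we move the set on the side of ub.

The forest F itself is unchanged. So this is a legal Fork, and it decreases h. This proves (a).

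### The converse for part (b)

Let P = (F, F′). When no Drop is available, the two forests have the same labels, so the Pick in Case 1 is of a common cherry. In Case 2, keep the notation above.

Suppose some edge g of γ is not in the image of F′. Then g is not pendant, so it lies in B, and β(N − g) = β(N) − 1. In the image of F, the edge g lies on the path representing the pendant edge of x or of y. Hence N − g displays both forests once that label is deleted. So a Cut (i) decreases h.

Otherwise, γ lies in the image of F′. The edge ub lies on a cycle and is not used by F, so by the optimality of N it is used by F′. The Fork in Step 3 is therefore of type (F2), and it moves no edge of the x–y path. Following it by the Drop of x′ gives a Cut (ii) that decreases h. This proves (b). ∎

**Remark.** By Lemma 2, every host produced in this proof is again optimal. The proof therefore turns an optimal host, given with its images, into an optimal sequence in polynomial time.

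## 3. Proof of Theorem B

In this section all forests are binary, and isolated leaves are kept. In the rooted case, each component with at least two leaves has a root with two children, and the root is not suppressed.

Let B be a set of leaves in one component of a forest G. The *span* of B is the smallest subtree of G containing B. Suppressing the vertices of degree 2 in the span gives the *restriction* G|B. In the rooted case, its top vertex is kept as the root.

For two forests G and G′ with the same labels, B *agrees* if it lies in one component of each and G|B = G′|B. An *agreement forest* is a partition of the labels into agreeing blocks whose spans are pairwise vertex-disjoint, both in G and in G′. Let m(G,G′) be the least number of blocks in an agreement forest.

We use two published facts.

- **(K1)** For unrooted binary trees, h(T,T′) = d = m(T,T′) − 1 ([6, Theorem 3] and [1, Theorem 2.13]). For rooted binary trees, d = m(T,T′) − 1 once a common new leaf has been attached above each root [2]. We make this leaf a child of a new root.
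- **(K2)** In both cases, a pair with d ≥ 1 can be reduced in polynomial time to a pair with the same distance and at most 28d leaves, not counting the new leaf [1, 2].

The case d = 0 is an isomorphism test. So assume that T and T′ have n = O(d) leaves. Note that d < n. Put

$$s=24+\lceil n^{1/3}\rceil,\qquad \Delta=2s^2=O(n^{2/3}),\qquad t=2\sqrt{n\Delta}=O(n^{5/6}).$$

We describe procedures with a parameter k. They output only valid agreement forests, and when k = d they find one with d + 1 blocks. We try k = 1, 2, … until one of the outputs has at most k + 1 blocks. This first happens at k = d.

### 3.1 Breaking both trees into small pieces

Let e = u₁u₂ be an edge of one of two forests. We use two operations.

- **Delete** e.
- **Open** e against an edge u₁′u₂′ of the other forest. This removes both edges and, for i = 1, 2, attaches a leaf with a new label pᵢ to uᵢ in the first forest and to uᵢ′ in the second.

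In the rooted case, u₁ and u₁′ must be the upper endpoints. We attach p₂ as a sibling of u₂ under a new root, and likewise for u₂′.

**Lemma 3.**

(a) *An agreement forest after a deletion is also one before it. An agreement forest with b blocks after an opening yields one with at most b − 1 blocks before it.*

(b) *For every edge e, either deleting e preserves m, or some opening of e increases m by exactly 1.*

*Proof.* (a) The claim for deletion is immediate.

After an opening, p₁ and p₂ lie in different components. So they lie in different blocks, say B₁ ∪ {p₁} and B₂ ∪ {p₂}. Replace these two blocks by B = B₁ ∪ B₂, omitting B if it is empty.

If one Bᵢ is empty, we have only shrunk or removed blocks. Otherwise, in each original forest, the span of B arises from the two old spans by removing the new vertices and restoring the removed edge. So it avoids all other spans. In both forests, the restriction to B arises by gluing the same two restrictions at p₁ and p₂. So B agrees.

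(b) Take an agreement forest with the fewest blocks. If no span contains e, it survives the deletion of e.

Otherwise, e splits a block B into nonempty parts B₁ and B₂, with Bᵢ on the side of uᵢ. Since B agrees, its span in the other forest has an edge u₁′u₂′ that splits B in the same way. In the rooted case, this edge can be chosen with B₂ below it. Open e against this edge, and replace B by B₁ ∪ {p₁} and B₂ ∪ {p₂}. The result is an agreement forest with one more block.

In both cases, part (a) gives the opposite inequality. ∎

Start from (T,T′). While some component of either forest has ℓ > s leaves, choose an edge of it with at least ℓ/3 leaves on each side. Such an edge exists in every tree of maximum degree 3. Branch over the deletion of this edge and all its openings.

To bound the depth of this branching, consider the sum of max(0, ℓ − s/3) over all components of both forests, where ℓ counts the leaves of the component. Initially the sum is at most 2n. An operation lowers the contribution of the chosen component by at least s/3 − 2. It raises the contribution of the other forest by at most 2. The net decrease is at least s/3 − 4 ≥ s/6.

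So each branch has at most 12n/s operations and at most 2n labels. There are $n^{O(n/s)}=2^{O(t)}$ branches. Each ends in a pair (G,G′) in which every component has at most s leaves, and G has q = O(n^{2/3}) components.

If a branch made r openings, then c(G′) ≥ r + 1. By Lemma 3(b), some branch has m(G,G′) = d + 1 + r. On this branch,

$$m(G,G')-c(G')\le d.$$

By Lemma 3(a), an optimal agreement forest on this branch yields an optimal one for (T,T′). It therefore suffices to solve each pair (G,G′) optimally under the promise

$$m(G,G')-c(G')\le k. \tag{1}$$

From now on, "B agrees" is a fixed property of B, defined by G and G′ and testable in polynomial time. Suppressing roots does not change whether spans are disjoint. So we treat G′ as unrooted, and the rest of the proof covers both cases.

### 3.2 Counting stable sets

For a vertex set R in a graph, let δ(R) be the set of edges with exactly one end in R. In a binary forest, call an internal vertex *stable* if at least two of its three neighbours lie on its own side of R. Call R *stable* if every internal vertex is stable.

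**Lemma 4.** *Let Z be a set of leaves of a binary forest. At most φ^w stable sets R have leaf set Z and satisfy |δ(R)| ≤ w.*

*Proof.* Put z = 1/φ, so that z + z² = 1. We show that

$$\sum_R z^{|\delta(R)|}\le 1,$$

where R ranges over the stable sets with leaf set Z. This implies the lemma.

The sum factors over components, and an isolated leaf contributes a factor 1. So consider a single tree, and root it at a leaf ρ.

For a vertex v ≠ ρ, consider the subtree with top vertex v. Take all ways of assigning its vertices to R or to the complement that respect Z and make every internal vertex strictly below v stable. Give each assignment the weight z^j, where j is the number of its boundary edges in the subtree. For i = 0, 1, define:

- aᵢ, the total weight of assignments with v ∈ R and exactly i children of v outside R;
- bᵢ, the total weight of assignments with v ∉ R and exactly i children of v in R.

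Let A₀, A₁, B₀, B₁ be the unit vectors for the coordinates (a₀, a₁, b₀, b₁). The vector of a leaf is A₀ or B₀.

A vertex may be on the opposite side from its parent only if all its children are on its own side. Write a = a₀ + a₁ and b = b₀ + b₁. The vector of an internal vertex is then the following symmetric bilinear product of the vectors of its children:

$$(a_0,a_1,b_0,b_1)*(a_0',a_1',b_0',b_1')=\bigl(aa',\ z(ab_0'+b_0a'),\ bb',\ z(ba_0'+a_0b')\bigr).$$

Let M = z(A₁ + B₁), and let Q be the convex hull of 0, A₀, A₁, B₀, B₁ and M. Up to the symmetry A ↔ B, the products of the nonzero generators are

$$A_i*A_j=A_0,\qquad A_0*B_0=M,\qquad A_0*B_1=zB_1,\qquad A_1*B_1=0,$$

$$M*A_0=zA_0+z^2B_1,\qquad M*A_1=zA_0,\qquad M*M=z^2(A_0+B_0).$$

All of these lie in Q, because z + z² = 1 and 2z² < 1. By bilinearity, Q is closed under the product. So the vector of the neighbour of ρ lies in Q.

If ρ ∈ Z, the required sum is a₀ + a₁ + zb₀, evaluated at that vector. This is at most 1 on every generator of Q. The case ρ ∉ Z is symmetric. ∎

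### 3.3 The chord graph

Let Y₁, …, Y_q be the leaf sets of the components of G. Let Uᵢ be the union of the components of G′ that meet Yᵢ. There are at most s such components, each with at most s leaves. So Uᵢ has at most Δ vertices and at most Δ edges.

Fix an agreement forest with c(G′) + j blocks, where j ≤ n. Grow its spans in G′, one adjacent vertex at a time, into a partition of V(G′) into connected sets, one for each block. Call these sets *territories*, and call the edges between different territories *chords*. Contracting the territories leaves a forest with c(G′) + j vertices and c(G′) components, so there are exactly j chords.

Give a territory the *colour* i if its block lies in Yᵢ. The *chord graph* is the multigraph on {1, …, q} with one edge for each chord, joining the colours of its ends. Loops are allowed. A chord incident with colour i lies in Uᵢ, so each vertex of the chord graph is incident with at most Δ edges.

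Write e(S) for the number of edges of the chord graph with both ends in S.

**Lemma 5.**

(a) *The colours have a partition (S₁, S₂) with e(S₁), e(S₂) ≥ j/4 − t.*

(b) *The colours can be ordered so that every initial segment S satisfies |δ(S)| ≤ j/2 + 2t + Δ.*

*Proof.* (a) Put each colour in S₁ or S₂ independently and uniformly at random. Then e(S₁) is a sum of j indicator variables and has mean at least j/4. Each indicator is independent of all but at most 2Δ of the indicators, and each covariance is at most 1/4. So the variance is at most jΔ/2 ≤ t²/8.

By Chebyshev's inequality, e(S₁) < j/4 − t has probability at most 1/8. The same holds for S₂, so a suitable partition exists.

(b) By (a), |δ(S₁)| ≤ j/2 + 2t. Start with S = S₁ and remove colours from S one at a time. If some removal does not increase |δ(S)|, make it.

Otherwise, every vertex of S has more edges to the rest of S than to the outside, so |δ(S)| ≤ 2e(S). Also

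$$|\delta(S)|+e(S)\le j-e(S_2)\le 3j/4+t.$$

Together these give |δ(S)| ≤ j/2 + t. In this situation remove any colour, which increases |δ(S)| by at most Δ.

The stated bound thus holds until S is empty. Do the same for S₂. List S₁ in reverse order of removal, followed by S₂ in order of removal. Every initial segment is then one of the sets considered, or the complement of one. ∎

### 3.4 The dynamic program: part (a)

We do not know the chord graph, so we try all $q!=2^{O(t)}$ orders of Y₁, …, Y_q. Put w = k/2 + 2t + Δ. For each order, define a layered digraph.

- **Nodes.** For 0 ≤ i ≤ q, layer i consists of the stable sets R of G′ that have leaf set Y_{i+1} ∪ … ∪ Y_q and satisfy |δ(R)| ≤ w.
- **Arcs.** There is an arc from R in layer i − 1 to R′ in layer i if R′ ⊆ R and R ∖ R′ ⊆ Uᵢ.
- **Lengths.** Consider the partitions of Yᵢ into agreeing blocks whose spans are disjoint in G, and are disjoint and contained in R ∖ R′ in G′. The length of the arc is the least number of blocks in such a partition, or ∞ if there is none.

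Compute a shortest path from V(G′) in layer 0 to ∅ in layer q.

**Soundness.** Along a path, the sets R ∖ R′ are pairwise disjoint. Different sets Yᵢ lie in different components of G. So a path of finite length b yields an agreement forest with b blocks.

**Completeness.** Assume (1), and take an optimal agreement forest. Number the colours in the order given by Lemma 5(b). Let λ(v) be the colour of the territory containing v, and put

$$R_i=\{v:\lambda(v)>i\}.$$

Then |δ(Rᵢ)| ≤ w for all i. It remains to make all these sets stable at once.

While some internal vertex v has λ(v) different from the median of the values at its three neighbours, reset λ(v) to that median. For every i, this puts v on the side of Rᵢ that holds the majority of its neighbours. So no |δ(Rᵢ)| increases, and at least one decreases. The process therefore stops, and then every Rᵢ is stable.

Two properties hold throughout the process.

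1. No vertex of a span changes value, because it is a leaf or has two neighbours in the same span.
2. The value i occurs only in Uᵢ, because values are copied only along edges.

The sets Rᵢ are nested by definition. The difference R_{i−1} ∖ Rᵢ = λ⁻¹(i) lies in Uᵢ and contains the spans of all blocks in Yᵢ. Hence R₀, …, R_q is a path of length at most m(G,G′).

**Running time.** Generate the reachable nodes layer by layer. By Lemma 4, each layer has at most φ^w nodes. Each node has at most 2^Δ outgoing arcs. The length of an arc is found by testing at most s^s partitions. Over all orders and all branches of Section 3.1, the total time is

$$\varphi^{k/2}\,2^{O(t)}.$$

Since k ≤ d and t = O(d^{5/6}), this proves (a). ∎

### 3.5 Polynomial space: part (b)

The branches of Section 3.1 can be explored depth first in polynomial space. We replace the dynamic program by a recursion.

A *subproblem* (S,H) consists of a set S of colours and a binary forest H on $Y_S=\bigcup_{i\in S}Y_i$ whose components have at most s leaves. A *solution* is a partition of Y_S into agreeing blocks, each within a component of H, whose spans are disjoint in G and in H. Section 3.3 applies unchanged to subproblems.

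The procedure Solve(S,H,j) always returns a solution, using the partition into singletons if it finds nothing better. We claim that it returns an optimal solution whenever the optimum has exactly c(H) + j blocks. We call it on ({1,…,q}, G′) for every j ≤ k.

**If j ≤ 8t,** try deleting every set of j edges from H, and test the resulting partition of the leaves. This takes time $n^{O(t)}$. It is correct because one of these sets is the set of chords.

**If j > 8t,** try every combination of:

- a partition (S₁, S₂) of S;
- integers j₁, j₂ ≥ j/4 − t with j₁ + j₂ ≤ j;
- a stable set R of H with leaf set $Y_{S_1}$ and |δ(R)| = j − j₁ − j₂.

Let H₁ and H₂ be the forests induced by R and by its complement, with vertices of degree 2 suppressed. By stability, they have no unlabelled leaves. The union of Solve(S₁,H₁,j₁) and Solve(S₂,H₂,j₂) is a solution of (S,H). Return the smallest solution found.

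**Correctness.** Take an optimal solution with j chords, and a partition (S₁, S₂) from Lemma 5(a). Let mᵢ be the number of blocks with colour in Sᵢ. Let R be the union of the territories with colour in S₁. Then mᵢ minus the number of components on side i equals e(Sᵢ), which is at least j/4 − t.

Repeatedly move an unstable internal vertex to the other side. Each move decreases |δ(R)|, and no vertex of a span is ever moved. The moved vertex has at most one neighbour on its old side and at least two on its new side. So neither side gains a component.

At the end R is stable. The numbers jᵢ = mᵢ − c(Hᵢ) are at least j/4 − t, and

$$|\delta(R)|=c(H_1)+c(H_2)-c(H)=j-j_1-j_2.$$

Each half of the solution is optimal for its subproblem, since a better half would improve the whole. By induction, this combination returns an optimal solution.

**Space and time.** We can decide in polynomial time whether a partial assignment of vertices extends to a stable set with a given boundary size. To do so, run the recursion in Lemma 4 with z as an indeterminate, setting forbidden coordinates to zero. Backtracking therefore lists the sets R with polynomial delay and in polynomial space.

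For i = 1, 2 we have

$$j_i\le \tfrac34 j+t\le\tfrac78 j,\qquad (j-j_1-j_2)+\tfrac23 j_i\le \tfrac23 j+\tfrac43 t.$$

The first inequality bounds the recursion depth by O(log n).

Let τ(j) be the worst-case running time of Solve with parameter j. There are $2^{O(t)}$ choices of (S₁, S₂, j₁, j₂). By Lemma 4, each has at most $\varphi^{j-j_1-j_2}$ choices of R. The second inequality then gives

$$\tau(j)\,\varphi^{-2j/3}\le 2^{O(t)}\max_{j'\le 7j/8}\tau(j')\,\varphi^{-2j'/3}.$$

Hence $\tau(j)\le\varphi^{2j/3}\,2^{O(t\log n)}$. This proves (b). ∎

### 3.6 Recovering a network and a sequence

A TBR move deletes an edge of a tree and rejoins the two parts by a new edge. A tree has polynomially many TBR neighbours. So polynomially many distance computations, each with answer at most d + 1, give a shortest sequence of TBR moves from T to T′.

Start with the host T. Realize each move by subdividing two edges of the current image and joining the two new vertices. If one part is a single leaf, subdivide its pendant edge. Each move increases β by 1.

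We obtain a host for (T,T′), with images, that has β = d. It is optimal by (K1). Lemma 1 turns it into an optimal network, and the Remark in Section 2 turns it into a minimum-weight cherry picking sequence. This completes the proof of Theorem B. ∎

## 4. Scope

Theorem A minimizes over all unrooted networks. It does not treat the tree-child or orchard variants mentioned in [5]. Theorem B concerns two binary trees. Its subexponential factors are large, so the improvement is asymptotic, and no practical speed-up is claimed.
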